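\documentclass[12pt]{amsart}
\usepackage[letterpaper]{geometry}
\usepackage{amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\DeclareMathOperator{\dist}{dist}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On predictable models of zero entropy systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hochman proved that every ergodic system of entropy zero has a topological
model in which all pairs of points are forward recurrent, and which is
therefore topologically predictable. We give a short proof, based on Rohlin's
lemma and a random coding argument. It produces a model in which all finite
tuples of points are forward recurrent.
\end{abstract}

\maketitle

\section{Introduction}

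A measure-preserving transformation has entropy zero exactly when the present
value of each measurable observable can be recovered, almost surely, from its
values at positive times. For continuous observables on a compact space one can
demand that this be possible at every point. This is a much stronger
requirement, and it is natural to ask which measure-preserving systems can be
given a topology in which it holds.

In this note a topological system $(Y,S)$ is a homeomorphism $S$ of a compact
metric space $Y$. A \emph{model} of a measure-preserving system
$(X,\mathcal{B},\mu,T)$ is a topological system together with an invariant Borel
probability measure $\nu$ such that $(Y,\nu,S)\cong(X,\mathcal{B},\mu,T)$.

\subsection{Predictability and recurrence}

The system $(Y,S)$ is \emph{topologically predictable}, or TP, if each real
function $F\in C(Y)$ lies in the closed algebra generated by
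$1,F\circ S,F\circ S^{2},\ldots$. The notion is due to Kami\'nski, Siemaszko and
Szyma\'nski \cite{KSS03}; the name is from \cite{H12}.

Call $y$ \emph{forward recurrent} if $S^{k}y\to y$ along some sequence of times
$k\to+\infty$. If every point of $Y\times Y$ is forward recurrent for
$S\times S$, then $(Y,S)$ is TP. Indeed, if $F(S^{k}y)=F(S^{k}y')$ for all
$k\geq1$, then $F(y)=F(y')$ by recurrence and continuity, so $F$ belongs to the
algebra above by the Stone--Weierstrass theorem.

TP systems have zero topological entropy \cite{KSS05}. Hochman showed that
nothing more can be said about their ergodic measures.

\begin{thm}[{\cite[Theorem 1.1]{H12}}]\label{thm:pairs}
Every ergodic measure-preserving system of entropy zero has a model $(Y,\nu,S)$
in which every point of $Y\times Y$ is forward recurrent for $S\times S$. In
particular this model is TP.
\end{thm}

Our purpose is to give a short proof of this theorem. It turns out to be easier
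to treat all Cartesian powers at once, so we prove the following.

\begin{thm}\label{thm:tuples}
Every aperiodic measure-preserving system of entropy zero, ergodic or not, has a
model $(Y,\nu,S)$ such that, for every $p\in\N$, every point of $Y^{p}$ is
forward recurrent for $S\times\cdots\times S$.
\end{thm}

An ergodic system which is not aperiodic is a cyclic permutation of a finite
set, and serves as its own model. Hence Theorem \ref{thm:pairs} follows from
Theorem \ref{thm:tuples}.

Recurrence of all finite tuples is the \emph{weak rigidity} of Glasner and Maon
\cite{GM89}; see also \cite{AGW17}. We do not know of an earlier construction of
weakly rigid models for all zero entropy systems. Before \cite{H12}, Weiss
\cite{W98} had constructed doubly minimal models for ergodic systems of entropy
zero. In these, all pairs are recurrent in the two-sided sense, a property which
already forces entropy zero \cite{H24}. Under the stronger hypothesis of
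measure-theoretic rigidity, Donoso and Shao \cite{DS15} obtained uniformly rigid
models.

\subsection{The method}

Our general plan is Hochman's. The model is the closure of the itineraries of a
function $f:X\to[0,1]$, obtained by successive modifications on towers, each of
which secures one more recurrence condition with bounded return times. From
\cite{H12} we also take the device of multiplying names by a slowly varying
factor which vanishes at the ends of a column. The idea of exploiting the small
number of names by giving each its own sparse pattern of changes goes back to
Weiss \cite{W98}.

The simplification is in the inductive step. In \cite{H12} one starts from a
strictly ergodic, weakly mixing model, and uses a shift of finite type and a
combinatorial lemma from \cite{W98} to plant a special word in the columns of an
Alpern tower. Recurrence is then checked in four cases, according to the
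positions of the two points in the tower.

We instead cut names into blocks of a fixed length $L$, replace a small random
set of blocks by random ones, and \emph{look only for return times which are
multiples of $L$}. Such a shift carries blocks to blocks, so the relative
position of the points no longer matters, and a single union bound handles all
tuples. The ends of the blocks and the ends of the columns are both handled by
one elementary inequality, Lemma \ref{lem:splice}. No preliminary topological
model is needed, and no result of \cite{H12} or \cite{W98} is used.

\section{Notation}

From now on $(X,\mathcal{B},\mu)$ is a standard Borel probability space and $T$
is an aperiodic measure-preserving map of entropy zero. Such a map is invertible
modulo null sets \cite[Chapter 4]{Wa82}, so we take $T$ to be a Borel bijection.

We write $\N=\{1,2,\ldots\}$, and $[i;j]$ for the set of integers from $i$ to
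$j$. Words are indexed starting from $0$. The space $[0,1]^{\Z}$ carries the
product topology and the shift $\sigma$, and sequences are multiplied
coordinatewise. For $f:X\to[0,1]$, the \emph{itinerary} and the \emph{$N$-name}
of $x\in X$ are
\[
\pi_{f}(x)=(f(T^{i}x))_{i\in\Z},\qquad
f^{(N)}(x)=(f(x),f(Tx),\ldots,f(T^{N-1}x)).
\]
A \emph{simple function} is a Borel function $X\to[0,1]$ with finitely many
values.

We use three classical results.
\begin{itemize}
\item Rohlin's lemma \cite{Ha56}: for every $N\in\N$ and $\eps>0$ there is a
Borel set $B$ such that $B,TB,\ldots,T^{N-1}B$ are pairwise disjoint and
$N\mu(B)>1-\eps$.
\item Hoeffding's inequality \cite{Ho63}: if $n$ independent events each have
probability $\eps$, then the probability that more than $2\eps n$ of them occur
is at most $e^{-2\eps^{2}n}$.
\item The Lusin--Souslin theorem \cite[\S15]{Ke95}: an injective Borel map
between standard Borel spaces has Borel image and Borel inverse.
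\end{itemize}

\section{Realization of measures on predictable systems}

\subsection{Reduction to an approximation problem}

For $d,r\in\N$ and a non-empty set $Y\subseteq[0,1]^{\Z}$, let
\[
\rho_{d,r}(Y)=\sup\;\min_{1\leq k\leq r}\;\max_{1\leq s\leq d}\;
|y_{s}(i_{s}+k)-y_{s}(i_{s})|,
\]
where the supremum is over all $y_{1},\ldots,y_{d}\in Y$ and
$i_{1},\ldots,i_{d}\in\Z$. Thus $\rho_{d,r}(Y)\leq\eps$ means that any $d$
symbols, taken from any sequences in $Y$, recur simultaneously up to $\eps$
within time $r$. For $f:X\to[0,1]$ put $\rho_{d,r}(f)=\rho_{d,r}(\pi_{f}(X))$.

The inductive step makes one of these quantities small, while hardly increasing
those which were made small before.

\begin{prop}\label{prop:step}
Let $f$ be a simple function, $d\in\N$ and $0<\eps<1/2$. Then there are a simple
function $g$ and $R\in\N$ such that
\begin{enumerate}
\item[(a)] $\mu(f\neq g)\leq10\eps$;
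\item[(b)] $\rho_{d,R}(g)\leq\eps$;
\item[(c)] $\rho_{d',r}(g)\leq\rho_{d',r}(f)+r\eps$ for all $d',r\in\N$.
\end{enumerate}
\end{prop}

We prove the proposition in the next two subsections. First we deduce the
theorem from it.

\begin{proof}[Proof of Theorem \ref{thm:tuples}]
Let $E_{1},E_{2},\ldots$ be Borel sets which separate the points of $X$, listed
so that each occurs infinitely often. Starting from $f_{0}=0$, we choose simple
functions $f_{n}$, integers $r_{n}$ and continuous maps $h_{n}:[0,1]\to[0,1]$
such that $\|f_{n}-f_{n-1}\|_{1}<2^{-n}$ and
\begin{equation}\label{eq:induction}
\rho_{d,r_{d}}(f_{n})<\frac{1}{d},\qquad
\|h_{d}\circ f_{n}-1_{E_{d}}\|_{1}<2^{-d}\qquad(1\leq d\leq n).
\end{equation}

Given the first $n-1$ stages, let $f'=(1-\eta)f_{n-1}+\eta1_{E_{n}}$. This is
uniformly within $\eta$ of $f_{n-1}$. So for small $\eta>0$ it satisfies the
inequalities in \eqref{eq:induction} for $d<n$, and
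$\|f'-f_{n-1}\|_{1}<2^{-n}$. Also, for small $\eta>0$ the finite sets
$f'(E_{n})$ and $f'(X\setminus E_{n})$ are disjoint, so we can choose $h_{n}$
with $h_{n}\circ f'=1_{E_{n}}$. Now apply Proposition \ref{prop:step} to $f'$
with $d=n$, and set $f_{n}=g$ and $r_{n}=R$. Only finitely many strict
inequalities are required, and by (a)--(c) they all hold if $\eps$ is small
enough.

The $f_{n}$ converge almost everywhere to a Borel function $f:X\to[0,1]$, and by
bounded convergence $\|h_{d}\circ f-1_{E_{d}}\|_{1}\leq2^{-d}$ for all $d$.
Hence there is an invariant Borel set $X_{0}$ of full measure on which
$f_{n}\to f$ and $h_{d}\circ f-1_{E_{d}}\to0$ pointwise. If $x,x'\in X_{0}$ and
$f(x)=f(x')$, then $1_{E_{d}}(x)=1_{E_{d}}(x')$ for all large $d$, so $x=x'$.
Thus $\pi_{f}$ is injective on $X_{0}$, and
\[
Y=\overline{\pi_{f}(X_{0})},\qquad\nu=\pi_{f}\mu,\qquad S=\sigma|_{Y}
\]
is a model of $(X,\mathcal{B},\mu,T)$.

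The min-max in the definition of $\rho_{d,r}$ is continuous in
$y_{1},\ldots,y_{d}$, and $\pi_{f_{n}}\to\pi_{f}$ on $X_{0}$. So
\eqref{eq:induction} gives $\rho_{d,r_{d}}(Y)\leq1/d$ for every $d$. Given
$y_{1},\ldots,y_{p}\in Y$ and $m\in\N$, apply this with $d=p(2m+1)$ to the
symbols $y_{t}(i)$, $1\leq t\leq p$, $|i|\leq m$. We obtain $k_{m}\geq1$ with
$|y_{t}(i+k_{m})-y_{t}(i)|\leq1/m$ for all these $t$ and $i$. Therefore
$S^{k_{m}}y_{t}\to y_{t}$ for every $t$. Either $k_{m}\to\infty$, or some value
of $k_{m}$ occurs infinitely often and the tuple is periodic. In both cases it
is forward recurrent.
\end{proof}

\subsection{Three lemmas}

The first lemma says that sequences can be cut and rejoined at little cost,
provided they are faded slowly to zero at the cuts.

Call $z\in[0,1]^{\Z}$ an \emph{$\eta$-splice} of $Y\subseteq[0,1]^{\Z}$ if there
is a $\varphi\in[0,1]^{\Z}$ such that
\begin{itemize}
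\item $z(i)\leq\varphi(i)$ and $|\varphi(i+1)-\varphi(i)|\leq\eta$ for all $i$;
\item on each finite interval on which $\varphi$ has no zero, $z$ agrees with
$\varphi\cdot y$ for some shift $y$ of an element of $Y$.
\end{itemize}

\begin{lem}\label{lem:splice}
If every element of $Z$ is an $\eta$-splice of $Y$, then
$\rho_{d,r}(Z)\leq\rho_{d,r}(Y)+r\eta$ for all $d,r\in\N$.
\end{lem}

\begin{proof}
It suffices to find, for each $z\in Z$ and $i\in\Z$, a shift $y$ of an element
of $Y$ such that
\[
|z(i+k)-z(i)|\leq|y(i+k)-y(i)|+r\eta\qquad(1\leq k\leq r).
\]
On $[i;i+r]$ the sequence $\varphi$ varies by at most $r\eta$. If it has no zero
there, take the $y$ with $z=\varphi\cdot y$ on this interval. If it has a zero,
then $0\leq z\leq r\eta$ on the interval, and any $y$ will do.
\end{proof}

The second lemma creates recurrence. It is a random coding argument of the usual
kind, and takes the place of the combinatorial lemma of Weiss used in
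\cite{H12}.

\begin{lem}\label{lem:code}
Let $A$ be a finite alphabet, $d\in\N$ and $0<\eps<1$. There is a $c>0$ such
that the following holds for all large $n$. If $W\subseteq A^{n}$ and
$|W|\leq e^{cn}$, then there are sequences $b_{w}\in A^{\Z}$, $w\in W$, such
that
\begin{enumerate}
\item $b_{w}(j)\neq w(j)$ for at most $2\eps n$ indices $j\in[0;n-1]$;
\item for all $w_{1},\ldots,w_{d}\in W$ and $j_{1},\ldots,j_{d}\in\Z$ there is
an integer $1\leq q\leq\eps^{2}n$ with $b_{w_{s}}(j_{s}+q)=b_{w_{s}}(j_{s})$ for
$s=1,\ldots,d$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\theta=\eps/|A|$ and $c=\theta^{d}\eps^{2}/(2d^{3})$. Each $b_{w}$ will
have period $n$, so we must assign a letter $b(w,j)=b_{w}(j)$ to each
\emph{site} $(w,j)\in W\times\Z/n\Z$. Do this independently at each site: with
probability $1-\eps$ keep the letter $w(j)$, and with probability $\eps$ draw a
letter uniformly from $A$. Every letter then has probability at least $\theta$
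at every site. By Hoeffding's inequality, (1) fails for some $w$ with
probability at most $e^{cn}e^{-2\eps^{2}n}$, which tends to $0$.

Translate sites by $(w,j)+q=(w,j+q)$, and let $m=\lfloor\eps^{2}n\rfloor$. Fix a
non-empty set $F$ of at most $d$ sites and a pattern $a\in A^{F}$. Each of the
translates $F+1,\ldots,F+m$ meets at most $d^{2}$ of them, itself included, so
we can select at least $m/d^{2}$ which are pairwise disjoint. On each selected
translate, independently, $b$ displays the pattern $a$ with probability at least
$\theta^{d}$. Hence the probability that $a$ is displayed on none of
$F+1,\ldots,F+m$ is at most
\[
\exp(-\theta^{d}m/d^{2})\leq e^{1-2cdn}.
\]
There are at most $(|A|ne^{cn})^{d}$ pairs $(F,a)$, so the probability that this
happens for some pair is at most $(|A|n)^{d}e^{1-cdn}$, which also tends to $0$.

For large $n$ we may therefore fix $b$ so that (1) holds and every pattern
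$a\in A^{F}$ is displayed on some $F+q$ with $1\leq q\leq m$. Taking
$F=\{(w_{s},j_{s}):1\leq s\leq d\}$ and $a=b|_{F}$ gives (2).
\end{proof}

The third lemma is standard. It is where entropy and aperiodicity enter.

\begin{lem}\label{lem:tower}
Let $f$ be a simple function and $\eps,\gamma>0$. For all large $N$ there is a
Borel set $B$ such that $B,TB,\ldots,T^{N-1}B$ are pairwise disjoint,
$N\mu(B)>1-2\eps$, and $|f^{(N)}(B)|\leq e^{\gamma N}$.
\end{lem}

\begin{proof}
Partition $X$ according to $N$-names, and let $G$ be the union of the atoms of
measure at least $e^{-\gamma N}$. There are at most $e^{\gamma N}$ of these. The
entropy of the partition is $o(N)$, and is at least
$\gamma N\mu(X\setminus G)$, so $\mu(X\setminus G)<\eps$ for large $N$. Take a
Rohlin tower of height $N$ with base $B_{0}$ and $N\mu(B_{0})>1-\eps$. Its
levels are disjoint, so one of them satisfies
$\mu(T^{j}B_{0}\setminus G)<\eps/N$. Let $B=T^{j}B_{0}\cap G$.
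\end{proof}

\subsection{The construction}

\begin{proof}[Proof of Proposition \ref{prop:step}]
Fix an integer $L\geq2/\eps^{2}$. For $M\geq L$ define the $M$-periodic cutoff
\[
\varphi_{M}(i)=\min\Big\{1,\frac{\dist(i,M\Z)}{\eps M}\Big\},\qquad i\in\Z.
\]
It vanishes on $M\Z$, and changes by at most $1/(\eps M)\leq\eps/2$ at each
step. It differs from $1$ at no more than $2\eps M+1\leq3\eps M$ places in each
period.

Let $A=f^{(L)}(X)$ be the finite set of $L$-names, and let $c$ be given by Lemma
\ref{lem:code} for $A,d,\eps$. Take $n$ large, put $N=nL$, and let $B$ be given
by Lemma \ref{lem:tower} with $\gamma=c/L$. Cutting the $N$-name of $x\in B$
into $n$ blocks of length $L$, we regard it as a word $w(x)\in A^{n}$. The set
$W$ of these words has at most $e^{cn}$ elements, so Lemma \ref{lem:code}
supplies sequences $b_{w}\in A^{\Z}$, $w\in W$.

Let $\bar{b}_{w}\in[0,1]^{\Z}$ be the concatenation in which the block
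$b_{w}(j)$ occupies $[jL;(j+1)L-1]$, and set
\[
z_{w}=\varphi_{L}\cdot\bar{b}_{w},\qquad Z=\{z_{w}:w\in W\}.
\]
Define the simple function $g$ by
\[
g(T^{i}x)=\varphi_{N}(i)\,z_{w(x)}(i)\qquad(x\in B,\ 0\leq i<N),
\]
and $g=0$ outside the tower. Let $R=\lfloor\eps^{2}N\rfloor$.

For $x\in B$ we have $g(T^{i}x)=f(T^{i}x)$ unless $\varphi_{N}(i)<1$, or
$\varphi_{L}(i)<1$, or $i$ lies in a block that was changed. These exceptions
account for at most $3\eps N+3\eps N+2\eps N$ indices $i\in[0;N-1]$. The
complement of the tower has measure less than $2\eps$, and (a) follows.

For (b) and (c) we make three observations.

First, $\rho_{d,R}(Z)=0$. Given $w_{s}\in W$ and $i_{s}\in\Z$ for
$1\leq s\leq d$, apply Lemma \ref{lem:code}(2) with
$j_{s}=\lfloor i_{s}/L\rfloor$, and put $k=qL\leq R$. The blocks of
$\bar{b}_{w_{s}}$ containing $i_{s}$ and $i_{s}+k$ are equal, the two indices
have the same position in their blocks, and $\varphi_{L}$ has period $L$. Hence
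$z_{w_{s}}(i_{s}+k)=z_{w_{s}}(i_{s})$ for every $s$.

Second, each $z_{w}$ is a $1/(\eps L)$-splice of $\pi_{f}(X)$. Indeed, an
interval on which $\varphi_{L}$ has no zero lies within one block, and every
block is an $L$-name of $f$.

Third, each itinerary $\pi_{g}(x)$ is a $1/(\eps N)$-splice of $Z$. Let $\psi$
be the function equal to $\varphi_{N}(i)$ on $T^{i}B$, $0\leq i<N$, and to $0$
outside the tower, and take $\varphi=\pi_{\psi}(x)$. Then $g\leq\psi$. Since
$\psi$ is $0$ on the base and at most $1/(\eps N)$ on the top level, it changes
by at most $1/(\eps N)$ at each step of any orbit. An orbit segment on which
$\psi$ has no zero lies within a single passage through the tower, and along it
$g$ is $\psi$ times a segment of one $z_{w}$.

Lemma \ref{lem:splice} now gives
\[
\rho_{d,R}(g)\leq\rho_{d,R}(Z)+\frac{R}{\eps N}\leq\eps,
\]
which is (b). Applied twice, it gives
\[
\rho_{d',r}(g)\leq\rho_{d',r}(Z)+\frac{r}{\eps N}
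\leq\rho_{d',r}(f)+\frac{r}{\eps L}+\frac{r}{\eps N}
\leq\rho_{d',r}(f)+r\eps,
\]
which is (c).
\end{proof}

\subsection{Further comments}

In Theorem \ref{thm:tuples} the return times must be allowed to depend on the
tuple. If $S^{k_{m}}y\to y$ for all $y$ along one sequence $k_{m}\to\infty$,
then by bounded convergence $\nu$ is rigid. This is impossible for a non-trivial
mixing system of entropy zero.

Hochman asks in \cite{H12} whether the model in Theorem \ref{thm:pairs} can be
made minimal. Like his construction, ours fades names to the constant sequence
$0$, and it does not answer this question.

\begin{thebibliography}{99}

\bibitem{AGW17} E. Akin, E. Glasner and B. Weiss, \emph{On weak rigidity and
weakly mixing enveloping semigroups}, arXiv:1711.03169.

\bibitem{DS15} S. Donoso and S. Shao, \emph{Uniformly rigid models for rigid
actions}, arXiv:1508.03366.

\bibitem{GM89} S. Glasner and D. Maon, \emph{Rigidity in topological dynamics},
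Ergodic Theory Dynam. Systems \textbf{9} (1989), 309--320.

\bibitem{Ha56} P. R. Halmos, \emph{Lectures on ergodic theory}, Mathematical
Society of Japan, 1956.

\bibitem{H12} M. Hochman, \emph{On notions of determinism in topological
dynamics}, Ergodic Theory Dynam. Systems \textbf{32} (2012), 119--140;
arXiv:0901.3606.

\bibitem{H24} M. Hochman, \emph{Some remarks about self-products and entropy},
Ergodic Theory Dynam. Systems, published online 2024; arXiv:2312.15812.

\bibitem{Ho63} W. Hoeffding, \emph{Probability inequalities for sums of bounded
random variables}, J. Amer. Statist. Assoc. \textbf{58} (1963), 13--30.

\bibitem{KSS03} B. Kami\'nski, A. Siemaszko and J. Szyma\'nski, \emph{The
determinism and the Kolmogorov property in topological dynamics}, Bull. Polish
Acad. Sci. Math. \textbf{51} (2003), 401--417.

\bibitem{KSS05} B. Kami\'nski, A. Siemaszko and J. Szyma\'nski, \emph{Extreme
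relations for topological flows}, Bull. Polish Acad. Sci. Math. \textbf{53}
(2005), 17--24.

\bibitem{Ke95} A. S. Kechris, \emph{Classical descriptive set theory}, Graduate
Texts in Mathematics 156, Springer, 1995.

\bibitem{Wa82} P. Walters, \emph{An introduction to ergodic theory}, Graduate
Texts in Mathematics 79, Springer, 1982.

\bibitem{W98} B. Weiss, \emph{Multiple recurrence and doubly minimal systems},
in: Topological dynamics and applications, Contemp. Math. 215, Amer. Math. Soc.,
1998, 189--196.

\end{thebibliography}

\end{document}
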